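\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Propagation of Semiclassical Measures Along Sharp Curved Edges\\ of Lattice Topological Insulators}
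\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider two Chern insulators on $\Z^2$, joined sharply along the staircase cut out by a large curve. Under a positive commutator condition on straight edges and a non-resonance condition on a finite matrix, we determine the semiclassical measure of every solution with energy in the gap. It moves along the curve at speed $\nu/(2\pi\rho)$, where $\nu$ is the jump of the Chern number and $\rho$ is the edge density of states in the local direction. In contrast with continuous models, all $\nu$ channels have the same speed: the steps of the staircase mix them, without any disorder. Both conditions are proved for the Hofstadter model at small flux, in any fixed Landau gap, and for lattice models near a Dirac transition, such as the Haldane model. As a consequence, the edge eigenfunctions of a large sample are quantum uniquely ergodic.
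\end{abstract}

\noindent\textit{Keywords}: topological insulators, edge states, semiclassical measures, Hofstadter model, irrational edges.

\noindent\textit{Mathematics Subject Classification}: 81Q20, 81V70, 47B39, 37A30.

\tableofcontents

\section{Introduction}

\paragraph{Two insulators on a lattice.}
Let $\ell^2=\ell^2(\Z^2,\C^N)$, and let $\phi\in\R$ be the magnetic flux through a cell; $\phi=0$ is allowed. The magnetic translations are
\begin{equation}\label{eq:T}
T_zu(x)=e^{i\phi\,z\wedge x/2}u(x-z),\qquad T_zT_{z'}=e^{i\phi\,z\wedge z'}T_{z'}T_z,\qquad z,z'\in\Z^2 .
\end{equation}
A \emph{local rule} of range $r\ge1$ assigns a self-adjoint operator $H_X$ to each set $X\subset\Z^2$, in such a way that
\begin{enumerate}
\item[(i)] the kernel $H_X(x,x')$ vanishes for $|x-x'|>r$, and depends only on the points of $X$ within distance $r$ of $x$;
\item[(ii)] $T_zH_XT_z^{-1}=H_{X+z}$ for all $z\in\Z^2$.
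\end{enumerate}
The operators $H_X$ are then uniformly bounded. The two bulk materials are $H_+=H_{\Z^2}$ and $H_-=H_\emptyset$.

Let $\Omega\subset\R^2$ be an open set that lies locally on one side of its boundary $\Gamma$, a $C^1$ curve. We write $n(p)$ for the outer unit normal and $\tau(p)=n(p)^\perp$ for the unit tangent. Our equation is
\begin{equation}\label{eq:evol}
i\ep\partial_t\psi^\ep_t=H^\ep\psi^\ep_t,\qquad H^\ep=H_{X^\ep},\qquad X^\ep=\{x\in\Z^2:\ep x\in\Omega\},
\end{equation}
with arbitrary data satisfying $\|\psi_0^\ep\|\le1$. Two families of rules will serve as examples.

\medskip\noindent\textbf{(H)} \emph{The Hofstadter model with a Dirichlet edge.} Here $N=1$ and
\[
H_X=\one_X\Delta_\phi\one_X+8\,\one_{X^c},\qquad \Delta_\phi=\sum_{e\in\Z^2,\,|e|=1}(1-U_e),\qquad U_eu(x)=e^{-i\phi\,e\wedge x/2}u(x-e).
\]

\noindent\textbf{(D)} \emph{The two sides of a Dirac transition.} Here $\phi=0$ and
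\[
H_X=H_0+h\,(1-2\,\one_X)\,\mathsf m,\qquad h>0,
\]
where $\mathsf m$ is a Hermitian matrix and $H_0$ is self-adjoint, translation invariant and of finite range. The symbol $H_0(k)$ is invertible except at one point $k_*$ of the torus, where its kernel has dimension two. In some orthonormal basis of this kernel, the compression of $\mathsf m$ is the Pauli matrix $\sigma_3$, and that of $\partial_{k_j}H_0(k_*)$ is $\mathsf a_{1j}\sigma_1+\mathsf a_{2j}\sigma_2$, for a real matrix $\mathsf a$ with $\det\mathsf a>0$. The models of Qi--Wu--Zhang \cite{QWZ} and of Haldane \cite{Hal} (with imaginary second-neighbour hopping) are of this form near a transition.

\paragraph{Physical interpretation.}
The parameter $\ep$ is the ratio of the lattice spacing to the size of the sample, and $t$ is the time scale on which an electron crosses the sample. The materials do not depend on $\ep$, and one turns into the other within a few sites. This is the situation of a crystal cut along a curve. We ask where an electron with energy in the bulk gap is at time $t$.

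\subsection{Edge states along curved interfaces}

\paragraph{Continuous models.}
This question has been studied for the Dirac operator with a smooth mass that changes sign across $\Gamma$. Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BBDFLW} built wave packets that follow $\Gamma$ at unit speed. Drouot \cite{Dro22} and Bal \cite{Bal} described the dispersive modes. Vacelet \cite{Vac}, whose work is our starting point, treated general data. He showed that the two-scale semiclassical measure at distance $\sqrt\ep$ from the interface is a sum over transverse modes, each carried by its own Hamiltonian flow. See \cite{FV,AV} for multiple, singular and spherical interfaces, and \cite{CB,Dro26} for scattering by a defect or a bend. In these effective models the lattice has disappeared, and a straight edge is translation invariant whatever its direction.

\paragraph{Lattice models.}
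On a lattice, the net edge current is quantized \cite{Hat,KRS,EG}, also for rough and curved edges \cite{Pro,DZ24}. The edge spectrum fills the gap \cite{DZ23}, and it has an absolutely continuous part for straight edges \cite{BW}. These results do not locate a given state at a given time. The difficulty is that almost every tangent to $\Gamma$ has irrational slope. The corresponding edge is aperiodic, so it has no Bloch momentum and no dispersion curve. To our knowledge, no law of motion was known for a sharp curved edge of a lattice model, nor for a straight irrational one.

\subsection{Semiclassical measure}

Since there is no momentum along the edge, we use the energy in its place. Let $I$ be a bounded open interval at positive distance from the spectra of $H_\pm$. A family $(\psi^\ep)$ has the \emph{semiclassical measure} $\mu$ along a sequence $\ep\to0$ if
\begin{equation}\label{eq:measure}
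\big\langle\psi^\ep,a(\ep x)g(H^\ep)\psi^\ep\big\rangle\longrightarrow\int_{\R^2\times I}a(p)g(E)\,d\mu(p,E),\qquad a\in C_c(\R^2),\ g\in C_c(I).
\end{equation}
Every bounded family has such a measure along a subsequence, and $\mu$ is positive and carried by $\Gamma\times I$; see Section~\ref{sec:current}. If the energies of $\psi^\ep$ stay in a compact subset of $I$, the first marginal of $\mu$ is the limit of the position densities.

\subsection{Straight edges and their channels}

\paragraph{Geometrical setup.}
Given a unit vector $n$, we put $\tau=n^\perp$, $s(x)=x\cdot\tau$ and $y(x)=x\cdot n$. We call $n$ \emph{irrational} if $y$ is injective on $\Z^2$. Let $X_{n,c}=\{x\in\Z^2:y(x)<c\}$. The \emph{straight edges} of normal $n$ form the family $\X_n$ of all $X\subset\Z^2$ such that $X_{n,c}\subset X\subset\{y\le c\}$ for some $c\in\R$, the \emph{level} of $X$.

\begin{assumption}[Chirality]\label{ass:chiral}
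There are $c_0,C_0>0$ such that, for all $n$, $X\in\X_n$, $E\in I$ and $u\in\ell^2$,
\begin{equation}\label{eq:mourre}
\langle u,V_Xu\rangle\ge c_0\|u\|^2-C_0\|(H_X-E)u\|^2,\qquad V_X=i[H_X,s].
\end{equation}
\end{assumption}

This is a Mourre estimate, of the kind used for continuous Hall systems in \cite{DP,FGW}. For a periodic edge it says that the dispersion curves cross $I$ with positive slope. It is stable under small changes of the rule, and the opposite orientation is covered by changing $H$ into $-H$.

The estimate also implies the bulk gap. Indeed, take $u$ finitely supported, place the edge far away, and add the inequalities for $n$ and $-n$. This gives $\|(H_\pm-E)u\|^2\ge(c_0/C_0)\|u\|^2$. Let $\mathrm{Ch}_\pm$ be the Chern numbers of the spectral projections of $H_\pm$ below $I$. We set
\[
\nu=|\mathrm{Ch}_+-\mathrm{Ch}_-|,\qquad\text{and we suppose }\nu\ge1 .
\]

\paragraph{Channels.}
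Let $\K_X=\K_X(E)$ be the space of bounded solutions of $H_Xu=Eu$. The current through the line $\{s=b\}$ is $J_b=i[H_X,\one_{s\ge b}]$.

\begin{proposition}[Structure of a straight edge]\label{prop:structure}
Under Assumption~\ref{ass:chiral}, the following holds for $E\in I$.
\begin{enumerate}
\item[(i)] For $X\in\X_n$, the space $\K_X$ has dimension $\nu$. The form $\langle u,J_bu'\rangle$ does not depend on $b$ and is an inner product on $\K_X$.
\item[(ii)] There is a continuous function $\rho(n,E)$, bounded above and below by positive constants, such that
\[
\int_\R\tr g(H_{X_{n,c}})(0,0)\,dc=\int_Ig(E)\rho(n,E)\,dE,\qquad g\in C_c(I).
\]
\item[(iii)] Let $n$ be irrational, $X^-=X_{n,0}$ and $X^+=X^-\cup\{0\}$. There are unique unitary maps $W_\pm:\K_{X^-}\to\K_{X^+}$ such that $W_\pm u-u$ tends to zero uniformly as $s\to\pm\infty$.
\end{enumerate}
\end{proposition}

The function $\rho$ is the number of edge states per unit length and unit energy. The $\nu\times\nu$ unitary matrix
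\[
S(n,E)=W_+^{-1}W_-
\]
describes the scattering by one extra site. We call it the \emph{flip matrix}.

\begin{definition}[Non-resonance]
The pair $(n,E)$ is \emph{non-resonant} if $n$ is irrational and, for $0<k<\nu$, no $k$ eigenvalues of $S(n,E)$, counted with multiplicity, have product $e^{ik\phi}$.
\end{definition}

\subsection{Main result: one speed for all channels}

Define the speed $v$, and the flow $\Phi_t$ on $\Gamma\times I$, by
\begin{equation}\label{eq:speed}
v(n,E)=\frac{\nu}{2\pi\rho(n,E)},\qquad \dot p=v(n(p),E)\,\tau(p),\qquad\dot E=0 .
\end{equation}
The flow is well defined because $v$ is continuous, positive and bounded.

\begin{theorem}[Propagation of the semiclassical measure]\label{thm:main}
Suppose that Assumption~\ref{ass:chiral} holds and that, for each $E\in I$, the pair $(n(p),E)$ is non-resonant for almost every $p\in\Gamma$ with respect to arc length. Let $\psi^\ep_t$ solve \eqref{eq:evol}, and let $\psi_0^\ep$ have the semiclassical measure $\mu_0$ along some sequence. Then, along the same sequence and for every $t\in\R$, the family $\psi^\ep_t$ has the semiclassical measure
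\[
\mu_t=(\Phi_t)_*\mu_0 .
\]
The convergence in \eqref{eq:measure} is locally uniform in $t$.
\end{theorem}

Thus the macroscopic motion does not depend on the channel in which the state is prepared. For $\nu=1$, non-resonance only requires $n$ to be irrational. The next result shows that this is also enough in the basic models with several channels.

\begin{theorem}[The flip matrix]\label{thm:flip}
Under Assumption~\ref{ass:chiral}, for all irrational $n$ and all $E\in I$,
\[
\det S(n,E)=e^{i\nu\phi}.
\]
Suppose moreover that $N=1$, and that $H_X=\one_XH_+\one_X+\Lambda\one_{X^c}$ or $H_X=H_++\Lambda\one_{X^c}$ for a constant $\Lambda$. Then the eigenvalues of $S(n,E)$ are $e^{i\nu\phi},1,\dots,1$. In this case, if $k\phi\notin2\pi\Z$ for $0<k<\nu$, every pair $(n,E)$ with $n$ irrational is non-resonant.
\end{theorem}

\begin{remark}[Meaning of the speed]
For rational $n$ the edge $X_{n,c}$ is periodic, and its channels have Bloch velocities $v_1,\dots,v_\nu$. Then $2\pi\rho=\sum_j1/v_j$. So $v$ is the continuous extension, to all directions, of the harmonic mean of the Bloch velocities. A common velocity is expected in physics when impurities mix the channels; see \cite{KF}. Here the system is deterministic.
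\end{remark}

\begin{remark}[Limits of the result]
Some non-resonance condition is necessary. If a rule $H$ has $\nu=1$ and $0\in I$, the rule $H\oplus2H$ has the two speeds $v(n,0)$ and $2v(n,0)$ at energy zero. Edges with counter-propagating channels are not covered, and we obtain no rate of convergence.
\end{remark}

\subsection{Applications}

\begin{corollary}[Unconditional cases]\label{cor:models}
Suppose that $n(p)$ is irrational for almost every $p\in\Gamma$, as happens when $\Omega$ is strictly convex. Let $K$ be an open interval.
\begin{enumerate}
\item[(i)] Let $\nu\ge1$ and $\overline K\subset(2\nu-1,2\nu+1)$. There is $\phi_0>0$, depending only on $K$, such that for $0<\phi<\phi_0$ the model \textup{(H)} satisfies the hypotheses of Theorem~\ref{thm:main} with $I=\phi K$ and $\nu$ channels.
\item[(ii)] Let $\overline K\subset(-1,1)$. There is $h_0>0$, independent of $\Omega$, such that for $0<h<h_0$ the model \textup{(D)} satisfies these hypotheses with $I=hK$ and one channel.
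\end{enumerate}
\end{corollary}

Here $\phi$ and $h$ are fixed while $\ep\to0$. The continuum limit of (H) is the Landau Hamiltonian, whose $\nu$ edge branches have different group velocities in general. By (i), this separation does not survive at large distances on the lattice, however small the flux.

\begin{corollary}[Asymptotic velocity]\label{cor:velocity}
Under Assumption~\ref{ass:chiral}, let $(n,E)$ be non-resonant for all $E\in I$, and let $H=H_{X_{n,0}}$. Let $\psi$ be a unit vector in the range of $\one_I(H)$. As $t\to+\infty$, the law of $x/t$ in the state $e^{-itH}\psi$ converges to the law of $v(n,H)\tau$ in the state $\psi$.
\end{corollary}

\begin{corollary}[Quantum unique ergodicity]\label{cor:que}
Under the hypotheses of Theorem~\ref{thm:main}, let $\Omega$ be bounded and $\Gamma$ connected, with arc length $d\ell$. If $H^\ep u^\ep=E^\ep u^\ep$, $\|u^\ep\|=1$ and $E^\ep\to E\in I$, then
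\[
\sum_{x\in\Z^2}|u^\ep(x)|^2\delta_{\ep x}\ \rightharpoonup\ \frac{\rho(n(p),E)\,d\ell(p)}{\int_\Gamma\rho(n,E)\,d\ell}.
\]
\end{corollary}

In this setting, a state of energy $E$ goes around the sample in time $\frac{2\pi}{\nu}\int_\Gamma\rho(n,E)\,d\ell$. The question of transport around a large bounded sample, whose edge spectrum is discrete, is raised for the Dirac operator in \cite[\S1.5]{Dro26}.

\subsection{Organization of the paper}

Section~\ref{sec:straight} concerns straight edges. We construct the channels from weighted resolvent bounds and current conservation; both tools appear for Dirac operators in \cite{CB,Dro26}. The central step is Proposition~\ref{prop:commutator}. It shows that $e^{-i\phi}S$ is a limit of commutators of two long translations. A measurable splitting of the channels would split this commutator into blocks of determinant one, which non-resonance forbids. An ergodic theorem then sharpens \eqref{eq:mourre} into a two-sided estimate with the exact constant $v$.

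The invariance of a commutator under renormalization is familiar from the trace map of Sturmian operators \cite{KKT} and from characters of the punctured torus; see \cite{GM}. The ergodic part follows ideas of Furstenberg \cite{Fur} and Veech \cite{Vee} on extensions of rotations.

In Section~\ref{sec:proof} we transfer the sharp estimate to the curved edge and close the continuity equation for the measure. Appendix~\ref{app:models} proves Assumption~\ref{ass:chiral} for (H) and (D).

\subsection{Notations}

The symbol $^\perp$ is the rotation by $+\pi/2$, $z\wedge x=z_1x_2-z_2x_1$, and $D=-i\nabla$. Inner products are antilinear in the first variable. We write
\[
\|u\|_{b,L}=\|\one_{|s-b|\le L}\,u\|,\qquad |u|_J^2=\langle u,J_bu\rangle\quad(u\in\K_X).
\]
Unless indicated, constants are uniform in $n$, $X\in\X_n$, $b\in\R$ and $E\in I$. We use the standard fact that a multilinear form on a product of spaces $C_c(Y_j)$, nonnegative on nonnegative functions, is given by a unique positive Radon measure on $\prod Y_j$.

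\section{Analysis of straight edges}\label{sec:straight}

Assumption~\ref{ass:chiral} is in force throughout this section.

\subsection{Construction of the channels}

Fix $X\in\X_n$ of level $c$, and write $H=H_X$, $V=V_X$.

\begin{lemma}[Limiting resolvents]\label{lem:resolvent}
There is $\delta>0$ with the following properties. For $E\in I$, the operator $H-E$ has an inverse $G^\pm$ on $e^{\pm\delta s}\ell^2$, and $\|e^{\mp\delta s}G^\pm e^{\pm\delta s}\|\le C$. The kernel
\[
\Pi=\Pi_{X,E}=\frac1{2\pi i}(G^+-G^-)
\]
is nonnegative as a form and continuous in $E$, and its diagonal entries are uniformly Lipschitz in $E$. For $g\in C_c(I)$, the kernel of $g(H)$ is $\int g(E)\Pi_{X,E}\,dE$. Finally,
\begin{equation}\label{eq:decay}
|u(x)|\le Ce^{-\delta|y(x)-c|}\|u\|_\infty,\qquad u\in\K_X .
\end{equation}
\end{lemma}

\begin{proof}
The operators $H^\zeta=e^{-\zeta s}He^{\zeta s}$ are bounded and entire in $\zeta$, with $H^\zeta=H-i\zeta V+O(\zeta^2)$. Let $0\le\zeta,\eta\le\delta$ with $\zeta+\eta>0$, and let $f=(H^\zeta-E-i\eta)u$. Then $\|(H-E)u\|\le\|f\|+(C\zeta+\eta)\|u\|$. Take the imaginary part of $\langle u,f\rangle$ and use \eqref{eq:mourre}. For $\delta$ small,
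\[
\|u\|\|f\|\ge\zeta\langle u,Vu\rangle+(\eta-C\zeta^2)\|u\|^2\ge\tfrac12(c_0\zeta+\eta)\|u\|^2-2C_0\zeta\|f\|^2 .
\]
Hence $\|u\|\le C(\zeta+\eta)^{-1}\|f\|$. The adjoint $H^{-\zeta}-E+i\eta$ obeys the same bound, so both operators are invertible. We define $G^\pm=e^{\pm\delta s}(H^{\pm\delta}-E)^{-1}e^{\mp\delta s}$.

For $\eta>0$, the function $\zeta\mapsto e^{\zeta(s(x)-s(x'))}(H^\zeta-E-i\eta)^{-1}(x,x')$ is holomorphic near $[0,\delta]$. It is constant for imaginary $\zeta$, hence constant. Taking $\zeta=\delta$, we see that $(H-E-i\eta)^{-1}(x,x')\to G^+(x,x')$ as $\eta\downarrow0$, uniformly in $E$. The kernel $G^-$ is the adjoint of $G^+$. Stone's formula and the resolvent identity give the assertions on $\Pi$.

After decreasing $\delta$, the Combes--Thomas estimate \cite{CT} gives $|(H_\pm-E)^{-1}(x,x')|\le Ce^{-2\delta|x-x'|}$. For $u\in\K_X$, the functions $(H_+-E)\one_{y<c-r}u$ and $(H_--E)\one_{y>c+r}u$ are supported in $\{|y-c|\le2r\}$. Applying the bulk resolvents yields \eqref{eq:decay}.
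\end{proof}

Let $\mathcal E=e^{\delta|s|}\ell^2$, which contains $\K_X$ by \eqref{eq:decay}. The operator $J_b$ is localized in $\{|s-b|\le r\}$, so we may define on $\mathcal E$
\[
P_b=P_b^X=2\pi\,\Pi J_b .
\]

\begin{lemma}[Projection on the channels]\label{lem:projection}
Every solution of $Hu=Eu$ in $\mathcal E$ is bounded. The current is independent of $b$ on $\K_X$, and
\begin{equation}\label{eq:equiv}
C^{-1}|u|_J\le\|u\|_{b,r}\le C|u|_J,\qquad u\in\K_X .
\end{equation}
The operator $P_b$ maps $\mathcal E$ to $\K_X$, is the identity on $\K_X$, and satisfies $|P_bu|_J\le C\|u\|_{b,r}$. For $u\in\mathcal E$ and $f=(H-E)u$,
\begin{equation}\label{eq:approx}
\|u-P_bu\|_{b,L}\le Ce^{\delta L}\|e^{-\delta|s-b|}f\| .
\end{equation}
If $f=0$ on $\{b\le s<b'\}$, then $P_bu=P_{b'}u$.
\end{lemma}

\begin{proof}
Let $\chi=\one_{s\ge b}$. We have $\chi u\in e^{\delta s}\ell^2$ and $(1-\chi)u\in e^{-\delta s}\ell^2$, with
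\[
(H-E)\chi u=\chi f-iJ_bu,\qquad(H-E)(1-\chi)u=(1-\chi)f+iJ_bu .
\]
Apply $G^+$ to the first identity, $G^-$ to the second, and add. This gives
\begin{equation}\label{eq:repr}
u-P_bu=G^+\one_{s\ge b}f+G^-\one_{s<b}f ,
\end{equation}
which proves \eqref{eq:approx} and the last assertion.

For two solutions in $\mathcal E$, the current is independent of $b$ because $J_b-J_{b'}=i[H,\one_{b\le s<b'}]$. For a solution $u\in\mathcal E$, \eqref{eq:repr} gives $u=2\pi\Pi J_bu$. Hence $\langle u,J_bu\rangle=2\pi\langle J_bu,\Pi J_bu\rangle\ge0$. If $w\in\ell^2$ is supported in $\{|s-b|\le r\}$, the Cauchy--Schwarz inequality for $\Pi$ gives
\[
|\langle w,u\rangle|^2\le2\pi\langle w,\Pi w\rangle\,\langle u,J_bu\rangle\le C\|w\|^2\langle u,J_bu\rangle .
\]
So $u$ is bounded and the second inequality in \eqref{eq:equiv} holds. The first one holds because $J_b$ is bounded. Finally, for $w$ as above, $\Pi w$ is a solution in $\mathcal E$ with $\|\Pi w\|_{b,r}\le C\|w\|$. This gives the assertions on $P_b$.
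\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure} (i) and (ii)]
By \eqref{eq:decay} and \eqref{eq:equiv}, the unit ball of $\K_X$ is precompact for the equivalent norm $\|\cdot\|_{0,r}$. So $\K_X$ has a finite orthonormal basis $(u_j)$. For finitely supported $w$, we have $\langle u_j,J_b\,2\pi\Pi w\rangle=\langle P_bu_j,w\rangle=\langle u_j,w\rangle$. Therefore
\begin{equation}\label{eq:stone}
2\pi\Pi(x,x')=\sum_ju_j(x)u_j(x')^* .
\end{equation}
Also $|\Pi(x,x')|\le Ce^{-\delta|y(x)-c|}$, since the columns of $\Pi$ form a bounded set in $\K_X$. Thus $\dim\K_X=2\pi\sum_x\tr(\Pi J_b)(x,x)$ is the sum of a uniformly convergent series. It is continuous in $E$, hence constant.

We now use the bulk-edge correspondence of \cite[Theorem 1]{DZ24}, for two transverse half-planes. It applies to any finite-range operator $H$ equal to $H_+$ and $H_-$ on the two sides of a strip, and states that
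\[
2\pi\Tr\big(g(H)\,i[H,\one_{s\ge b}]\big)=\pm(\mathrm{Ch}_+-\mathrm{Ch}_-)
\]
for $0\le g\in C_c^\infty(I)$ of integral one. The left side equals $\dim\K_X$, which proves (i).

For (ii), set $\rho(n,E)=\int_\R\tr\Pi_{X_{n,c},E}(0,0)\,dc$. The integrand is $O(e^{-\delta|c|})$. If $n'\to n$ and $c\notin y(\Z^2)$, then $H_{X_{n',c}}\to H_{X_{n,c}}$ strongly. The spectral measures at the origin converge weakly, and their densities are equi-Lipschitz, so the densities converge locally uniformly. By dominated convergence, $\rho$ is continuous.

Write $\K_c=\K_{X_{n,c}}$. The translation $T_z$ is unitary from $\K_c$ to $\K_{c+y(z)}$. For $p\in\R^2$ and $L\ge r$, let $\Theta_L(p)$ be the self-adjoint operator on $\K_{y(p)}$ with quadratic form
\[
u\mapsto\frac1{2L}\|u\|_{s(p),L}^2 .
\]
Then $\Theta_L(p+z)=T_z\Theta_L(p)T_z^{-1}$. Using \eqref{eq:stone} and unfolding the sum over $\Z^2$, we get
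\begin{equation}\label{eq:trace}
\int_{[0,1]^2}\tr\Theta_L(p)\,dp=\frac{2\pi}{2L}\int_{|s(p)|\le L}\tr\Pi_{X_{n,y(p)},E}(0,0)\,dp=2\pi\rho(n,E).
\end{equation}
With $L=r$, \eqref{eq:equiv} gives the two bounds on $\rho$.
\end{proof}

\subsection{Matching two edges}

For $X,X'\in\X_n$, let $M_b^{X',X}:\K_X\to\K_{X'}$ be the restriction of $P_b^{X'}$.

\begin{lemma}[Matching]\label{lem:matching}
Suppose that $X$ and $X'$ coincide on $\{|s-b|\le R\}$, with $R\ge2r$. Then
\begin{equation}\label{eq:match}
\|M_b^{X',X}u-u\|_{b,R/2}\le Ce^{-\delta R/2}|u|_J ,
\end{equation}
and $M_b^{X',X}$ is within $Ce^{-\delta R/2}$ of a unitary map. If $X''$ also coincides with them there, then
\[
M_b^{X'',X'}M_b^{X',X}=M_b^{X'',X}+O(e^{-\delta R/2}).
\]
If $X$ and $X'$ coincide on $\{b-r\le s\le b'+r\}$, with $b<b'$, then $M_b^{X',X}=M_{b'}^{X',X}$.
\end{lemma}

\begin{proof}
For $u\in\K_X$, the function $f=(H_{X'}-E)u=(H_{X'}-H_X)u$ vanishes on $\{|s-b|\le R-r\}$. By \eqref{eq:equiv}, $\|e^{-\delta|s-b|}f\|\le Ce^{-\delta R}|u|_J$. So \eqref{eq:match} follows from \eqref{eq:approx}. The two edges have the same operator $J_b$ and the same number of channels, which gives almost unitarity. The composition rule follows from \eqref{eq:match} and \eqref{eq:equiv}. The last assertion is that of Lemma~\ref{lem:projection}.
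\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure} (iii)]
The map $M_b^{X^+,X^-}$ does not depend on $b$ for $b>r$, nor for $b<-r$. Call its two values $W_+$ and $W_-$. Letting $b\to\pm\infty$ in Lemma~\ref{lem:matching} shows that they are unitary and have the required behaviour. Uniqueness follows from \eqref{eq:decay} and \eqref{eq:equiv}.
\end{proof}

\subsection{The flip matrix as a commutator}

Fix an irrational $n$ and $E\in I$. Write $M_b(c',c):\K_c\to\K_{c'}$ for the matching maps. They are covariant:
\begin{equation}\label{eq:cov}
T_zM_b(c',c)=M_{b+s(z)}\big(c'+y(z),c+y(z)\big)T_z .
\end{equation}
The \emph{kernel} of an operator $Q$ on $\K_c$ is $\sum_j(Qu_j)(x)u_j(x')^*$, where $(u_j)$ is an orthonormal basis. A field of operators is called measurable if its kernel is. By Lemma~\ref{lem:matching}, the kernel of the identity is continuous at each $c\notin y(\Z^2)$.

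\begin{proposition}[Obstruction to splitting]\label{prop:commutator}
Let $Q(c)$ be a measurable field of orthogonal projections of rank $k\ge1$ on $\K_c$. Suppose that $T_zQ(c)T_z^{-1}=Q(c+y(z))$ for all $z\in\Z^2$ and almost all $c$. Then $S(n,E)$ has $k$ eigenvalues with product $e^{ik\phi}$.
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to an error that tends to zero in norm as $R\to\infty$.

\step{Step 1: One flip.}
Suppose that $X,X'\in\X_n$ coincide with $X^-,X^+$, respectively, on $\{|s|\le R\}$. Put $U=M_0^{X^-,X}$ and $U'=M_0^{X^+,X'}$, which are almost unitary. For $u\in\K_X$, both $U'M^{X',X}_{\pm R/4}u$ and $W_\pm Uu$ belong to $\K_{X^+}$. By \eqref{eq:match}, both are within $Ce^{-\delta R/8}|u|_J$ of $u$ in the norm $\|\cdot\|_{\pm R/4,r}$. By \eqref{eq:equiv} and the composition rule,
\begin{equation}\label{eq:oneflip}
M^{X',X}_{\pm R/4}\approx U'^{-1}W_\pm U,\qquad M^{X,X'}_{\pm R/4}\approx U^{-1}W_\pm^{-1}U' .
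\end{equation}

\step{Step 2: A tile that contains one lattice point.}
Consecutive convergents of the slope of $\tau$ give a sequence of bases $(z_1,z_2)$ of $\Z^2$ with
\[
s(z_1),s(z_2)>0,\qquad y(z_1)=\alpha>0,\qquad y(z_2)=-\beta<0,\qquad\alpha+\beta\to0 .
\]
Since $n\wedge\tau=1$, we have $z_1\wedge z_2=\alpha s(z_2)+\beta s(z_1)=1$. Choose $R\to\infty$ along the sequence so that $R(\alpha+\beta)\to0$.

Pick $p$ uniformly in $[0,1]^2$. Put $b=s(p)$, $c=y(p)$, $b_j=b+s(z_j)$ and $c'=c+\alpha-\beta$, and consider
\[
\mathcal R_1=\{b\le s<b_1,\ c'\le y<c+\alpha\},\qquad\mathcal R_2=\{b\le s<b_2,\ c-\beta\le y<c'\}.
\]
These disjoint rectangles have total area one. Their sides $\{s=b_1\}$ and $\{s=b_2\}$, translated by $-z_1$ and $-z_2$, partition the segment $\{s=b,\ c-\beta\le y<c+\alpha\}$. So the image of $\mathcal R_1\cup\mathcal R_2$ in $\R^2/\Z^2$ is forward invariant under the flow of direction $\tau$. This flow is minimal, so the image is the whole torus. Hence $\mathcal R_1\cup\mathcal R_2$ contains a lattice point. The expected number of lattice points is the area, so almost surely there is exactly one, say $x_0$.

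Call $p$ \emph{clear} if, in addition, no lattice point with $c-\beta\le y\le c+\alpha$ has its $s$-coordinate within $R$ of $b$, $b_1$ or $b_2$. This event has probability at least $1-6R(\alpha+\beta)$.

\step{Step 3: The commutator.}
For clear $p$, define almost unitary operators on $\K_c$ by
\[
A=M_b(c,c+\alpha)T_{z_1},\qquad B=M_b(c,c-\beta)T_{z_2},
\]
and on $\K_{c'}$ by
\[
\Sigma_1=M_b(c+\alpha,c')^{-1}M_{b_1}(c+\alpha,c'),\qquad\Sigma_2=M_b(c-\beta,c')^{-1}M_{b_2}(c-\beta,c').
\]
With $M=M_b(c,c')$, covariance \eqref{eq:cov} and the composition rule give
\[
AB\approx M\Sigma_1T_{z_1}T_{z_2},\qquad BA\approx M\Sigma_2T_{z_2}T_{z_1}.
\]
By \eqref{eq:T}, it follows that
\begin{equation}\label{eq:comm}
BAB^{-1}A^{-1}\approx e^{-i\phi}M\Sigma_2\Sigma_1^{-1}M^{-1}.
\end{equation}

Suppose that $x_0\in\mathcal R_1$. The edges of levels $c-\beta$ and $c'$ then coincide on $\{b-R\le s\le b_2+R\}$, so $\Sigma_2=\Id$ by Lemma~\ref{lem:matching}. On $\{b-R\le s\le b_1+R\}$, the edges of levels $c'$ and $c+\alpha$ differ only at $x_0$. They coincide there with $X^-+x_0$ and $X^++x_0$. By Lemma~\ref{lem:matching}, we may move $b$ and $b_1$ to $s(x_0)-R/4$ and $s(x_0)+R/4$ in the definition of $\Sigma_1$. Then \eqref{eq:oneflip} shows that $\Sigma_1$ is close to a unitary conjugate of $W_-^{-1}W_+=S^{-1}$.

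If $x_0\in\mathcal R_2$, the same reasoning gives $\Sigma_1=\Id$, and $\Sigma_2$ is close to a unitary conjugate of $W_-W_+^{-1}=W_+SW_+^{-1}$. In both cases, the commutator \eqref{eq:comm} is close to a unitary conjugate of $e^{-i\phi}S$.

\step{Step 4: The projection almost commutes with $A$ and $B$.}
Let $q(c)$ be the kernel of $Q(c)$, restricted in both variables to $\{|s|\le r+2\}$. It is a bounded measurable function of $c$ with values in Hilbert--Schmidt operators. Translations are continuous in $L^1_{\rm loc}$. So $q(c+\alpha)-q(c)$ and $q(c-\beta)-q(c)$ tend to zero in probability. We can therefore choose a clear $p$ at each stage of the sequence so that these differences tend to zero and the covariance of $Q$ holds at $c$.

Let $M'=M_b(c,c+\alpha)$. By \eqref{eq:match}, the kernels of $M'Q(c+\alpha)M'^*$ and $Q(c+\alpha)$ are close on $\{|s-b|\le r\}$. Since $|b|\le2$, the kernel of $M'Q(c+\alpha)M'^*-Q(c)$ is small on this window. By \eqref{eq:equiv}, the operator itself is small. Together with the covariance of $Q$, this gives $[A,Q(c)]\to0$. Likewise $[B,Q(c)]\to0$.

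Identify $\K_c$ with $\C^\nu$ so that $Q(c)$ becomes a fixed projection $Q_0$, and extract a convergent subsequence. We obtain unitary matrices $A,B$ that commute with $Q_0$, such that $BAB^{-1}A^{-1}$ is conjugate to $e^{-i\phi}S$. The restriction of this commutator to the range of $Q_0$ has determinant one, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Taking $Q=\Id$ gives the determinant. In the two models with $N=1$, the elements $u\in\K_{X^+}$ with $u(0)=0$ form a subspace of dimension at least $\nu-1$. Each of them also solves $H_{X^-}u=Eu$, so $W_\pm u=u$ and $Su=u$. The remaining eigenvalue is fixed by the determinant. A product of $k$ eigenvalues is then $1$ or $e^{i\nu\phi}$. It equals $e^{ik\phi}$ only if $k\phi$ or $(\nu-k)\phi$ lies in $2\pi\Z$.
\end{proof}

\subsection{Averaging along an irrational edge}

In this subsection $(n,E)$ is non-resonant and $v=v(n,E)$. Constants with a subscript may depend on $(n,E)$.

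\begin{lemma}[Uniform ergodic theorem]\label{lem:ergodic}
For every $\gamma>0$ there is $L\ge r$ such that
\[
\Big|\frac{v}{2L}\|u\|_{b,L}^2-|u|_J^2\Big|\le\gamma|u|_J^2,\qquad X\in\X_n,\ b\in\R,\ u\in\K_X .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, for $L\ge L_0\ge r$,
\begin{equation}\label{eq:average}
\Theta_L(p)=\frac1{2L}\int_{-L}^L\Theta_{L_0}(p+t\tau)\,dt+O(L_0/L).
\end{equation}
Consider the Hilbert space of measurable fields $\Theta(p)\in\operatorname{End}\K_{y(p)}$ with $\Theta(p+z)=T_z\Theta(p)T_z^{-1}$, and with squared norm $\int_{[0,1]^2}\tr\Theta^*\Theta\,dp$. The translations $p\mapsto p+t\tau$ act on it as a unitary group. By \eqref{eq:average} and von Neumann's ergodic theorem, $\Theta_L$ converges to a self-adjoint field $\Theta_\infty$ that depends only on $c=y(p)$.

The eigenvalues of $\Theta_\infty(c)$ are invariant under the dense group $y(\Z^2)$, so they are constant almost everywhere. If there were two distinct ones, a spectral projection of $\Theta_\infty$ would satisfy the hypotheses of Proposition~\ref{prop:commutator} with $0<k<\nu$. This contradicts non-resonance. So $\Theta_\infty$ is scalar, and \eqref{eq:trace} gives $\Theta_\infty=v^{-1}\Id$.

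Choose $L_0$ so that the periodic function $F(p)=\|v\Theta_{L_0}(p)-\Id\|$ has mean less than $\gamma/2$. This function is bounded. By Lemma~\ref{lem:matching} and \eqref{eq:decay}, it is continuous wherever $y(p)\notin y(\Z^2)$ and $s(p)\pm L_0\notin s(\Z^2)$, hence almost everywhere. So it is dominated everywhere by a continuous periodic function of mean less than $\gamma/2$. The flow of direction $\tau$ is uniquely ergodic. Therefore \eqref{eq:average} gives $\|v\Theta_L(p)-\Id\|\le\gamma$ for \emph{every} $p$, once $L$ is large.

This proves the lemma for $X=X_{n,c}$. The other elements of $\X_n$ are the sets $\{y\le c\}$. For them, let $c'\downarrow c$ and use Lemma~\ref{lem:matching}.
\end{proof}

\begin{proposition}[Sharp commutator estimate]\label{prop:sharp}
For every $\gamma>0$ there is $C_\gamma$ such that
\[
\big|\langle u,V_Xu\rangle-v\|u\|^2\big|\le\gamma\|u\|^2+C_\gamma\|(H_X-E)u\|^2,\qquad X\in\X_n,\ u\in\ell^2 .
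\]
\end{proposition}

\begin{proof}
Take $L$ from Lemma~\ref{lem:ergodic}. Put $f=(H_X-E)u$ and $d(b)=\|u-P_bu\|_{b,L}$. Applying the lemma to $P_bu$, we get
\[
\Big|\langle u,J_bu\rangle-\frac v{2L}\|u\|_{b,L}^2\Big|\le\gamma|P_bu|_J^2+Cd(b)\big(\|u\|_{b,L}+d(b)\big).
\]
We integrate in $b$. Comparing kernels shows that $\int J_b\,db=V_X$, and $\int\|u\|_{b,L}^2\,db=2L\|u\|^2$. Lemma~\ref{lem:projection} gives $\int|P_bu|_J^2\,db\le C\|u\|^2$ and $\int d(b)^2\,db\le C_L\|f\|^2$. Hence
\[
\big|\langle u,V_Xu\rangle-v\|u\|^2\big|\le C\gamma\|u\|^2+C_L\big(\|u\|\|f\|+\|f\|^2\big).
\]
Since $C$ does not depend on $\gamma$, the result follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $V^\ep=i[H^\ep,x]$ be the velocity. It is a pair of uniformly bounded operators of range $r$.

\subsection{Comparison with straight edges}

\begin{lemma}[Local estimates]\label{lem:local}
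Let $p_0\in\Gamma$, $E_0\in I$, $n=n(p_0)$ and $\tau=n^\perp$. There is a neighbourhood $\mathcal U$ of $p_0$ such that, for small $\ep$ and for $u$ supported in $\ep^{-1}\mathcal U$,
\begin{equation}\label{eq:rough}
\langle u,\tau\cdot V^\ep u\rangle\ge\tfrac12c_0\|u\|^2-C_0\|(H^\ep-E_0)u\|^2 .
\end{equation}
If $(n,E_0)$ is non-resonant and $\gamma>0$, we can choose $\mathcal U$ so that also
\begin{equation}\label{eq:fine}
\big|\langle u,\tau\cdot V^\ep u\rangle-v(n,E_0)\|u\|^2\big|\le2\gamma\|u\|^2+C_\gamma\|(H^\ep-E_0)u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Near $p_0$ we have $\Omega=\{y<F(s)\}$, where $F$ is $C^1$ and $F'(s(p_0))=0$. Fix $R\ge1$, and let $\gamma_R$ be the least nonzero value of $|y(z)|$ for $z\in\Z^2$, $|z|\le2R$. Work in a neighbourhood of $p_0$ where $2R|F'|<\gamma_R$.

Let $\mathcal B$ be a ball of radius $R$ with $\ep\mathcal B$ in this neighbourhood. The function $\ep^{-1}F(\ep s)$ oscillates by less than $\gamma_R$ on $\mathcal B$. So, if $x\in X^\ep\cap\mathcal B$, every lattice point $x'\in\mathcal B$ with $y(x')<y(x)$ also lies in $X^\ep$. It follows that $X^\ep$ coincides on $\mathcal B$ with an element of $\X_n$.

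We now use the IMS localization formula. Take $\chi\in C_c^\infty(\{|x|<1\})$ such that the real functions $\chi_j(x)=\chi(x/L-j)$, $j\in\Z^2$, satisfy $\sum\chi_j^2=1$. For an operator $A$, the kernel of $A-\sum\chi_jA\chi_j$ is
\[
\tfrac12A(x,x')\sum_j\big(\chi_j(x)-\chi_j(x')\big)^2 .
\]
For $A=\tau\cdot V^\ep$ and $A=(H^\ep-E_0)^2$, this operator is therefore $O(L^{-2})$. With $R=L+2r$, each $\chi_ju$ sees a straight edge of normal $n$. Apply \eqref{eq:mourre} or Proposition~\ref{prop:sharp} to $\chi_ju$ and sum over $j$. Choosing first $L$ large and then $\mathcal U$ small gives both estimates.
\end{proof}

\subsection{Density and current}\label{sec:current}

\paragraph{The density.}
Write $a^\ep=a(\ep x)$ and $g^\ep=g(H^\ep)$. For $a\in C_c(\R^2)$, the commutators of $a^\ep$ with $H^\ep$ and $V^\ep$ tend to zero in norm. By polynomial approximation, so does $[a^\ep,g^\ep]$. Thus
\[
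\langle\psi,(a^\ep)^2(g^\ep)^2\psi\rangle=\|a^\ep g^\ep\psi\|^2+o(1)
\]
for real $a,g$, and every limit in \eqref{eq:measure} is a positive measure of mass at most one.

Let $a$ be bounded and supported at positive distance from $\Gamma$. For a polynomial $P$ and small $\ep$,
\[
a^\ep P(H^\ep)=a^\ep\one_{X^\ep}P(H_+)+a^\ep(1-\one_{X^\ep})P(H_-).
\]
Since $g(H_\pm)=0$, we deduce that
\begin{equation}\label{eq:support}
\|a^\ep g^\ep\|\to0,\qquad g\in C_c(I).
\end{equation}
So the limit measures are carried by $\Gamma\times I$.

For $a\in C_c^1(\R^2)$, Taylor's formula gives
\begin{equation}\label{eq:derivative}
\frac d{dt}\langle\psi^\ep_t,a^\ep g^\ep\psi^\ep_t\rangle=\big\langle\psi^\ep_t,(\nabla a)^\ep\cdot V^\ep g^\ep\psi^\ep_t\big\rangle+o(1),
\end{equation}
uniformly in $t$. By Ascoli's theorem we may pass to a subsequence along which $\psi^\ep_t$ has a measure $\mu_t$ for every $t$. The convergence is locally uniform in $t$, and $t\mapsto\mu_t$ is vaguely continuous. It suffices to prove $\mu_t=(\Phi_t)_*\mu_0$ for every such subsequence. Put $\mu=\mu_t\,dt$.

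\paragraph{The current.}
For $\Xi\in C_c(\R)$, let
\[
\mathcal J^\ep(\Xi,a,g)=\int\Xi(t)\big\langle\psi^\ep_t,a^\ep V^\ep g^\ep\psi^\ep_t\big\rangle\,dt .
\]
After a further extraction, this has a limit $\mathcal J(\Xi,a,g)$.

If $A^\ep$ is uniformly bounded and $\Xi\in C_c^1$, an integration by parts gives $\int\Xi\langle\psi^\ep_t,[H^\ep,A^\ep]\psi^\ep_t\rangle\,dt=O(\ep)$. A commutator with a polynomial in $H^\ep$ is of this form. By approximation, $\int\Xi\langle\psi^\ep_t,[g^\ep,A^\ep]\psi^\ep_t\rangle\,dt\to0$ for all continuous $\Xi$ and $g$ of compact support. Hence, for real $a,g$ and with $u_t=a^\ep g^\ep\psi^\ep_t$,
\begin{equation}\label{eq:limits}
\begin{gathered}
\int\Xi\langle u_t,V^\ep u_t\rangle\,dt\to\mathcal J(\Xi,a^2,g^2),\qquad\int\Xi\|u_t\|^2dt\to\int\Xi a^2g^2\,d\mu,\\
\int\Xi\|(H^\ep-E_0)u_t\|^2dt\to\int\Xi a^2g^2(E-E_0)^2\,d\mu .
\end{gathered}
\end{equation}
In particular, $C\mu\pm\mathcal J_j$ is nonnegative on nonnegative functions, for each component $j$. So $\mathcal J=w\mu$ for a bounded real vector field $w(t,p,E)$. By \eqref{eq:derivative},
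\[
\int\big(\Xi'a+\Xi\,w\cdot\nabla a\big)g\,d\mu=0 .
\]

Replace $a$ by its product with a local $C^1$ defining function of $\Gamma$. This shows that $w\cdot n=0$ almost everywhere, so $w=\omega\tau$ for a bounded scalar function $\omega$. Every function in $C^1_c(\Gamma)$ extends to a function in $C^1_c(\R^2)$. By density of tensor products,
\begin{equation}\label{eq:continuity}
\int\big(\partial_t\theta+\omega\,\partial_\ell\theta\big)\,d\mu=0
\end{equation}
for all $\theta\in C_c(\R\times\Gamma\times I)$ whose derivatives in time and in arc length are continuous.

\subsection{The transport equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\omega=v$ almost everywhere, and then solve \eqref{eq:continuity}.

\step{Step 1: Local bounds on $\omega$.}
Fix $(p_0,E_0)$. Apply Lemma~\ref{lem:local} to $u_t$, with $a$ supported in $\mathcal U$ and $g$ supported near $E_0$. Multiply by $\Xi\ge0$ and pass to the limit using \eqref{eq:limits}. From \eqref{eq:rough} we get, almost everywhere for $(p,E)$ near $(p_0,E_0)$,
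\[
\omega\,\tau(p)\cdot\tau(p_0)\ge\tfrac12c_0-C_0(E-E_0)^2 .
\]
A countable covering shows that $\omega\ge c_0/4$, $\mu$-almost everywhere.

If $(n(p_0),E_0)$ is non-resonant, we use \eqref{eq:fine} in the same way. Since $\tau$ and $v$ are continuous, we get $|\omega-v|\le3\gamma$ almost everywhere on $\R\times\mathcal N$, for some neighbourhood $\mathcal N$ of $(p_0,E_0)$. So the same bound holds on $\R\times\mathcal O_\gamma$, where $\mathcal O_\gamma\subset\Gamma\times I$ is an open set containing all non-resonant points. Let $Z$ be the complement of $\bigcap_j\mathcal O_{1/j}$. Then $\omega=v$ almost everywhere outside $\R\times Z$. The set $Z$ is Borel, and by hypothesis each slice $\{p:(p,E)\in Z\}$ has zero length.

\step{Step 2: No time is spent in $Z$.}
Take an open arc of $\Gamma$, parametrized by $\ell\in(\ell_0,\ell_1)$. Let $\Xi(t)$ and $\chi(\ell)$ be nonnegative $C^1_c$ functions, and let $0\le f\in C_c((\ell_0,\ell_1)\times I)$. Apply \eqref{eq:continuity} to
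\[
\theta=\Xi(t)\chi(\ell)\int_{\ell_0}^\ell f(\ell',E)\,d\ell' .
\]
Let $m$ be the energy marginal of $\mu$ restricted to $t\in\operatorname{supp}\Xi$. We obtain
\[
\frac{c_0}4\int\Xi\chi f\,d\mu\le C_{\Xi,\chi}\iint f(\ell,E)\,d\ell\,dm(E).
\]
So the $(\ell,E)$-marginal of $\Xi\chi\mu$ is absolutely continuous with respect to $d\ell\otimes m$. By Fubini's theorem, $\mu(\R\times Z)=0$. Hence $\omega=v$, $\mu$-almost everywhere.

\step{Step 3: Characteristics.}
Let $f\in C_c(\Gamma\times I)$ with $\partial_\ell f$ continuous. In the coordinate $\int d\ell/v$, which is $C^1$ in $\ell$ and continuous in $E$, the flow is a translation. So $\theta=\Xi(t)\,f\circ\Phi_{-t}$ is admissible in \eqref{eq:continuity}, and $(\partial_t+v\partial_\ell)(f\circ\Phi_{-t})=0$. The continuous function $t\mapsto\int f\circ\Phi_{-t}\,d\mu_t$ therefore has zero derivative. This gives $\mu_t=(\Phi_t)_*\mu_0$.
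\end{proof}

\subsection{Proof of applications}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Assumption~\ref{ass:chiral} is Proposition~\ref{prop:models} below. For the number of channels we use two classical facts. At small flux, the spectral projection of $\Delta_\phi$ below the $\nu$-th Landau gap has density $\nu\phi/2\pi$ and Chern number of modulus $\nu$ \cite{TKNN,Bel88,HS}. At a single nondegenerate conical crossing, the Chern number jumps by $\pm1$ \cite{Bel95}. Thus (H) has $\nu$ channels and (D) has one. For (H), Theorem~\ref{thm:flip} gives non-resonance as soon as $\nu\phi<2\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:velocity}]
By density, we may assume that the spectral measure $m_\psi$ of $\psi$ has compact support in $I$. For $\Omega=\{y<0\}$ we have $H^\ep=H$. The constant family $\psi$ has the semiclassical measure $\delta_0\otimes m_\psi$. Apply Theorem~\ref{thm:main} at time $1$, with $\ep=1/t$.
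\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:que}]
By \eqref{eq:support}, every semiclassical measure of $(u^\ep)$ is a probability measure on $\Gamma\times\{E\}$. It is invariant under $\Phi_t$, by Theorem~\ref{thm:main}. On a closed curve, the only invariant probability measure is proportional to $d\ell/v$, that is, to $\rho\,d\ell$.
\end{proof}

\appendix
\section{Chirality of the two models}\label{app:models}

\begin{proposition}\label{prop:models}
Let $K$ be as in Corollary~\ref{cor:models}. Assumption~\ref{ass:chiral} holds for \textup{(H)} with $I=\phi K$ if $\phi>0$ is small, and for \textup{(D)} with $I=hK$ if $h>0$ is small.
\end{proposition}

\begin{proof}
For (H), put $h=\sqrt\phi$ and $\widetilde H=h^{-2}H_X$. For (D), put $\widetilde H=h^{-1}H_X$; conjugating by $e^{ik_*\cdot x}$, we may assume $k_*=0$. In both cases let $\widetilde V=i[\widetilde H,hs]$ and $\nabla_h=\big(h^{-1}(U_e-1)\big)_{|e|=1}$. It suffices to prove \eqref{eq:mourre} for $\widetilde H$ and $\widetilde V$, at energies $\lambda\in\overline K$.

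\step{Step 1: The continuous edges.}
For (H), let $\mathcal H=(D-\frac12x^\perp)^2$ on the half-plane $\{y<0\}$, with the Dirichlet condition. After a change of gauge and a Fourier transform in $s$, its fibers are $D_y^2+(k-y)^2$. Their eigenvalues $\mu_j(k)$, $j\ge1$, are simple and analytic, satisfy $\mu_j'>0$, and have range $(2j-1,\infty)$; see \cite{DP}.

For (D), let $\mathcal H=(\sigma_1,\sigma_2)\cdot\mathsf aD+\operatorname{sgn}(y)\sigma_3$. Its fibers are unitarily equivalent to
\[
\kappa k\sigma_2+|\mathsf an|D_y\sigma_1+\operatorname{sgn}(y)\sigma_3,\qquad\kappa=\det\mathsf a/|\mathsf an|>0 .
\]
The sum of the last two terms anticommutes with $\sigma_2$. Its spectrum in $(-1,1)$ is the simple eigenvalue $0$, with eigenfunction $e^{-|y|/|\mathsf an|}$ times a vector fixed by $\sigma_2$. So the only branch in $(-1,1)$ is $\kappa k$.

Let $\mathcal V=i[\mathcal H,s]$. In both cases, a short interval $\Delta$ centred at $\lambda\in\overline K$ contains at most one spectral point of each fiber. The Feynman--Hellmann formula gives $\one_\Delta(\mathcal H)\mathcal V\one_\Delta(\mathcal H)\ge2c_1\one_\Delta(\mathcal H)$ for some $c_1>0$. The operator $\mathcal V$ is $\mathcal H$-bounded. Also, the graph norm of $\one_{\Delta^c}(\mathcal H)u$ is at most $C\|(\mathcal H-\lambda)u\|$. By the Cauchy--Schwarz inequality,
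\begin{equation}\label{eq:cont}
\langle u,\mathcal Vu\rangle\ge c_1\|u\|^2-C_1\|(\mathcal H-\lambda)u\|^2
\end{equation}
on the domain of $\mathcal H$. The constants are uniform in $\lambda\in\overline K$, in $n$, and in the position of the edge.

\step{Step 2: Ellipticity.}
For (H), let $u^\flat=\one_{X^c}u$. For (D), let $u^\flat(x)$ be the component of $u(x)$ orthogonal to $\ker H_0(0)$. We claim that
\begin{equation}\label{eq:elliptic}
\mathcal N(u):=\|u\|+\|\nabla_hu\|+h^{-1}\|u^\flat\|\le C\big(\|u\|+\|(\widetilde H-\lambda)u\|\big).
\end{equation}
For (H), this follows from $\langle u,\widetilde Hu\rangle=\frac12\|\nabla_h\one_Xu\|^2+8h^{-2}\|u^\flat\|^2$ and $\|\nabla_h\|\le C/h$. For (D), the two small eigenvalues of $H_0(k)$ are $\pm|\mathsf ak|+O(|k|^2)$. So $|k||\xi|\le C|H_0(k)\xi|$ for $k\in[-\pi,\pi]^2$ and $\xi\in\C^N$. Then $|\xi^\flat|\le C|H_0(0)\xi|\le C'|H_0(k)\xi|$, and \eqref{eq:elliptic} follows from Plancherel's theorem.

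The velocities are
\begin{equation}\label{eq:velocities}
\widetilde V=i\sum_{|e|=1}(e\cdot\tau)\,\one_X\frac{U_e-1}h\one_X\quad\text{for (H)},\qquad\widetilde V=\tau\cdot(\nabla H_0)(D)\quad\text{for (D)}.
\end{equation}
In particular $\|\widetilde Vu\|\le C\mathcal N(u)$.

\step{Step 3: Localized functions.}
Fix $L\ge1$. We claim that, for $h$ small and $u$ supported in a ball of radius $L/h$,
\begin{equation}\label{eq:localized}
\langle u,\widetilde Vu\rangle\ge\tfrac12c_1\|u\|^2-2C_1\|(\widetilde H-\lambda)u\|^2 ,
\end{equation}
uniformly in $n$, $X\in\X_n$ and $\lambda\in\overline K$. Suppose that this fails along a sequence $h\to0$, with $\|u\|=1$. With $f=(\widetilde H-\lambda)u$, Step 2 gives $2C_1\|f\|^2\le C(1+\|f\|)$. So $\|f\|$ and $\mathcal N(u)$ are bounded.

By a magnetic translation, we centre the ball within distance $1$ of the origin. Moving the edge if it is far from the ball, we may assume that its level $c$ is $O(1/h)$. After extraction, $n$, $\lambda$ and $hc$ converge.

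Identify $u$ with the step function $h^{-1}u(\lfloor x/h\rfloor)$ on $\R^2$, and likewise for $f$. The supports are bounded, and so are the difference quotients of $u$ in $L^2$. By the Kolmogorov--Riesz theorem, along a subsequence $u\to u_\infty\in H^1(\R^2)$ strongly in $L^2$. The difference quotients converge weakly, and $f\rightharpoonup f_\infty$.

Since $\|u^\flat\|=O(h)$, the limit vanishes outside the limiting half-plane for (H), and takes values in $\ker H_0(0)$ for (D). Test the equation against smooth compactly supported functions, supported in the open half-plane for (H) and with values in the kernel for (D). This shows that $u_\infty$ is in the domain of $\mathcal H$, with $\|(\mathcal H-\lambda)u_\infty\|\le\|f_\infty\|\le\liminf\|f\|$. By \eqref{eq:velocities}, $\langle u,\widetilde Vu\rangle\to\langle u_\infty,\mathcal Vu_\infty\rangle$. Therefore $\|u_\infty\|=1$ and
\[
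\langle u_\infty,\mathcal Vu_\infty\rangle\le\tfrac12c_1-2C_1\|(\mathcal H-\lambda)u_\infty\|^2 ,
\]
which contradicts \eqref{eq:cont}.

\step{Step 4: Gluing.}
Use the partition $\chi_j(x)=\chi(hx/L-j)$, with $\chi$ as in Lemma~\ref{lem:local}. The localization formula gives $\widetilde V-\sum\chi_j\widetilde V\chi_j=O(hL^{-2})$. Moreover,
\[
\sum_j\|[\widetilde H,\chi_j]u\|^2\le CL^{-2}\mathcal N(u)^2 .
\]
For (D) this is immediate. For (H) it follows from the identity
\[
[\Delta_\phi,\chi_j]=\sum_e\big(\chi_j-\chi_j(\cdot-e)\big)(U_e-1)+\sum_e\big(\chi_j-\chi_j(\cdot-e)\big),
\]
in which the last sum is $O(h^2L^{-2})$. Summing \eqref{eq:localized} over the functions $\chi_ju$ gives
\[
\langle u,\widetilde Vu\rangle\ge\tfrac12c_1\|u\|^2-4C_1\|(\widetilde H-\lambda)u\|^2-CL^{-2}\mathcal N(u)^2 .
\]
By \eqref{eq:elliptic}, it remains to choose $L$ large, and then $h$ small.
\end{proof}

\end{document}
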